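# Completeness of quantum semi-Markov evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum semi-Markov evolution provides memory kernels for which the master equation is completely positive. We show that, once a finite ancilla is allowed, this sufficient condition is essentially necessary. Every integrable kernel that remains admissible under small perturbations generates, exactly and for all times, the reduced dynamics of a semi-Markov evolution. The ancilla is one copy of the system and a finite classical register, and only two register states need non-exponential waiting times. An integrable kernel is admissible if and only if it is a limit of such kernels. Neither a rational Laplace transform nor exponential decay is assumed. The quantum part of the ancilla cannot in general be made smaller, and no ancilla of fixed dimension suffices, even approximately.

*Introduction.* — A quantum device exchanges energy and information with its surroundings. When the surroundings respond slowly, its equation of motion acquires memory [1]. For a $d$-level system ($d\ge2$) prepared independently of its environment one has $\rho_t=\Lambda_t[\rho_0]$. Here $\Lambda_t$ is a dynamical map, that is, a family of completely positive (CP) trace-preserving maps, or channels, with $\Lambda_0=\mathbb 1$. Eliminating the environment gives the Nakajima–Zwanzig equation [2]

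$$\dot\Lambda_t=\int_0^tK_{t-\tau}\Lambda_\tau\,d\tau .\tag{1}$$

The kernel can rarely be computed and is usually postulated or fitted. We call it *admissible* if the solution of (1) is a dynamical map.

For $K_t=\delta(t)L$ the admissible kernels are exactly the GKSL generators [3]. With memory, simple guesses such as those of Barnett and Stenholm [4] or Shabani and Lidar [5] need not be admissible. Safe families came from renewal processes [6], from the quantum semi-Markov processes of Breuer and Vacchini [7], and from piecewise dynamics and collision models [8]. Chruściński and Kossakowski organized these constructions by means of legitimate pairs [9], and in Ref. [10] defined semi-Markov evolution through operator-valued waiting times. Later developments include Ref. [11]. All these conditions are sufficient ones. Recently Kryhin and Sudhir [12] characterized the equations that are CP and non-signalling as maps of the whole history of states, which is a stronger requirement than admissibility.

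In the converse direction, general dynamical maps can be dilated using a time-dependent Hamiltonian [13,14], or an infinite-dimensional clock in a singular state [15]. Finite Markovian embeddings [16] need neither, but they produce only rational Laplace transforms.

In this Letter we prove a converse to the construction of Ref. [10]. With a finite ancilla, it produces every interior point of the set of admissible integrable kernels, and that set is the closure of its interior. We also determine the smallest quantum memory with which this holds.

*Reduced semi-Markov evolution.* — We recall the definition of Ref. [10]. A semi-Markov map is a locally integrable family $Q_t$ of CP maps such that

$$\mathbf f_t=Q_t^\dagger[\mathbb I],\qquad \mathbf g_t=\mathbb I-\int_0^t\mathbf f_\tau\,d\tau\ge0 .$$

These are the waiting time operator and the survival operator. With $N_t[\rho]=\sqrt{\mathbf g_t}\,\rho\sqrt{\mathbf g_t}$, the convolution series

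$$\hat\Lambda_t=N_t+(N*Q)_t+(N*Q*Q)_t+\dots\tag{2}$$

is a dynamical map. Its terms describe trajectories with $0,1,2,\dots$ jumps.

Let $Q_t$ act on the system $S$ together with a finite-dimensional ancilla $A$, prepared in a state $\sigma_A$. We call

$$\Lambda_t[\rho]={\rm Tr}_A\,\hat\Lambda_t[\rho\otimes\sigma_A]\tag{3}$$

a *reduced semi-Markov evolution*. Its kernel has the Laplace transform

$$\widetilde K_s=s-\Big({\rm Tr}_A\,\widetilde N_s(\mathbb 1-\widetilde Q_s)^{-1}[\,\cdot\otimes\sigma_A]\Big)^{-1}.\tag{4}$$

The ancilla consists of an *$e$-level quantum memory $E$ and a classical register* if $\mathcal H_A=\mathbb C^e\otimes\mathbb C^m$, $\sigma_A$ is block diagonal in the basis of $\mathbb C^m$, and $Q_t=\mathcal PQ_t\mathcal P$, where $\mathcal P$ is complete dephasing in that basis.

**Remark 1.** Ref. [10] also allows the gauge $N_t\to\mathcal G_tN_t$, with $\mathcal G_t$ an arbitrary dynamical map. That class trivially contains every dynamical map: take $Q_t=0$ and $\mathcal G_t=\Lambda_t$. We use no gauge, so the whole evolution is determined by $Q_t$.

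For Hermiticity-preserving maps, $X\preceq Y$ means that $Y-X$ is CP. Put

$$\Pi[\rho]=\frac{\mathbb I}{d}\,{\rm Tr}\rho,\qquad \mathcal D=\Pi-\mathbb 1 .$$

A map is *strictly CP* if it is $\succeq c\Pi$ for some $c>0$, that is, if its Choi matrix is positive definite. We write $\|X\|$ for the least $c$ with $-c\Pi\preceq X\preceq c\Pi$. Every channel satisfies $\Phi\preceq d^2\Pi$. For continuous functions of time we use the norm

$$\|X\|_W=\sum_{k\in\mathbb Z}\ \sup_{k\le t\le k+1}\|X_t\| .$$

*Exact realization.* — Let $\Lambda_t$ be a dynamical map, continuous for $t\ge0$ and continuously differentiable for $t>0$. Assume the following.

- **(A)** On some interval $(0,t_0]$ the map $\dot\Lambda_t+\gamma(t)\mathbb 1$ is strictly CP, for a positive, continuous and integrable function $\gamma$.
- **(B)** $\sum_{k\ge1}\sup_{k\le t\le k+1}\|\dot\Lambda_t\|<\infty$. In particular $\Lambda_\infty$ exists.
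- **(C)** $\Lambda_t$ is strictly CP for $0<t\le\infty$.

We shall represent $\Lambda_t$ in the form (3). The plan is to approximate it by a finite clock and then to cancel the error exactly. This strategy is familiar from O'Cinneide's theorem on phase-type distributions [17]. Here the error is not rational, and two free waiting time densities will absorb it.

First we explain how a register can switch channels on and off. Take $E=\mathbb C^d$. To a register state $j$ assign channels $\mathcal E_j:S\to SE$ and $\mathcal R_j:SE\to S$ with $\mathcal R_j\mathcal E_j=\mathbb 1$. We say that $j$ *displays* the channel ${\rm Tr}_E\,\mathcal E_j$.

A channel with at most $d$ Kraus operators can be displayed by taking its Stinespring unitary $U$ and setting

$$\mathcal E_j=U(\cdot\otimes|0\rangle\langle0|)U^\dagger,\qquad \mathcal R_j={\rm Tr}_E\,U^\dagger\cdot U .$$

Extreme channels have at most $d$ Kraus operators [18], and every channel is a finite mixture of extreme ones. So any channel is displayed on average by finitely many register states, entered with suitable probabilities. A single state suffices for $\Pi$, with $\mathcal E_j[\rho]=\mathbb I/d\otimes\rho$ and $\mathcal R_j={\rm Tr}_S$.

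The register has an initial state $o$ and an absorbing state $\star$, both with $\mathcal E[\rho]=\rho\otimes|0\rangle\langle0|$ and $\mathcal R={\rm Tr}_E$. The ancilla starts in $|0\rangle\otimes|o\rangle$. Define

$$Q_t=\sum_{i,j}q_{ij}(t)\,\mathcal E_i\mathcal R_j\otimes\mathcal P_{ij}+\mathcal E_\star J_t\mathcal R_o\otimes\mathcal P_{\star o},\tag{5}$$

where $\mathcal P_{ij}[X]=|i\rangle\langle j|X|j\rangle\langle i|$, $q_{ij}\ge0$, and $J_t$ is a CP map on $S$ with $J_t^\dagger[\mathbb I]=f(t)\mathbb I$.

The operator $\mathbf f_t$ is then a function of the register alone. Thus (5) is a semi-Markov map provided the total exit probability of each register state is at most one. Along a trajectory in (2), each decoding cancels the preceding encoding. Hence (3) is the average displayed channel, except that trajectories which use $J_\tau$ keep its action for ever.

It remains to choose the states and the densities. We begin by splitting off the short-time behaviour. Decrease $t_0$ so that $\int_0^{t_0}\gamma\le\frac12$. By (C) there is $\beta\in(0,\frac12]$ with $\Lambda_t\succeq\beta d^2\Pi$ for all $t\ge t_0$. Choose $0<b\le t_0/2$ with $\int_0^{2b}\gamma\le\beta/2$. Let $0\le\chi\le1$ be continuous, equal to $1$ on $[0,b]$ and to $0$ after $2b$. Put

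$$M_t=\mathbb 1+\frac1{1-\beta}\int_0^t(1-\chi)\dot\Lambda_\tau\,d\tau .\tag{6}$$

Each $M_t$ is a channel. It preserves the trace, and for $t\le t_0$

$$(1-\beta)M_t=\Big(1-\beta-\int_0^t(1-\chi)\gamma\Big)\mathbb 1+\int_0^t(1-\chi)(\dot\Lambda+\gamma\mathbb 1)\succeq0 .$$

For $t\ge t_0$ one has $(1-\beta)M_t=\Lambda_t-\beta\Phi$ with $\Phi=\mathbb 1+\beta^{-1}\int\chi\dot\Lambda$. The map $\Phi$ is a channel because $\beta^{-1}\int\chi\gamma\le\frac12$. Hence $\Lambda_t-\beta\Phi\succeq0$ by the choice of $\beta$. Note also that $M_t=\mathbb 1$ for $t\le b$ and $\|\dot M\|_W<\infty$.

The state $o$ has three exits.

(i) *The clock.* With density $(1-\beta)\phi(t-b)$, where $\phi$ is a probability density on $[0,\infty)$, the register enters stage $0$. It then moves through stages $1,\dots,\kappa$ at a constant rate $\nu$ and stops at the last one. Stage $k$ displays $M_{b+k/\nu}$.

Let $\bar M_t$ be the average displayed channel conditioned on this exit. The error

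$$\Delta_t=(1-\beta)\big(\dot M_t-\dot{\bar M}_t\big)$$

is continuous and vanishes for $t\le b$. In part A of the Supplementary material we show that $\|\Delta\|_W$ can be made arbitrarily small.

(ii) *The reserve.* Fix, before choosing the clock, a continuous probability density $\psi$ supported in $[b/2,b]$. Put

$$r(v)=\sup_{0\le u\le b}\|\Delta_{v+u}\|,\qquad \eta=\int_0^\infty r(v)\,dv\le(1+b)\|\Delta\|_W .$$

With density $\eta\psi(t)$ the register enters a state displaying $\Pi$. It leaves that state for $\star$ with waiting time density $r/\eta$. (If $\eta=0$, omit this exit.) The contribution to the derivative of (3) is $(\eta\psi-\psi*r)\mathcal D$. The definition of $r$ gives

$$(\psi*r)(t)\ge\|\Delta_t\|\qquad(t\ge0).\tag{7}$$

(iii) *The correction.* Take

$$J_t=\big[\chi\,(\dot\Lambda_t+\gamma\mathbb 1)-\eta\psi\,\mathcal D\big]+\big[\Delta_t+(\psi*r)\,\Pi\big],\tag{8}$$

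for which $f=\chi\gamma+\psi*r$. The second bracket is CP by (7). On the support of $\psi$ we have $\chi=1$ and, by (A), $\dot\Lambda_t+\gamma\mathbb 1\succeq c\Pi$ for some $c>0$ independent of the clock. Choose the clock so that

$$\eta\le\min\{\beta/4,\ c/\max\psi\}.$$

Then the first bracket is CP as well. The total exit probability of $o$ is

$$1-\beta+\eta+\int_0^\infty f\le1-\beta/2+2\eta\le1,$$

so (5) is a semi-Markov map.

The third exit contributes $J_t-f\mathbb 1$ to the derivative of (3). The three contributions add up to

$$(1-\beta)\dot{\bar M}_t+(\eta\psi-\psi*r)\mathcal D+J_t-f\mathbb 1=(1-\beta)\dot M_t+\chi\dot\Lambda_t=\dot\Lambda_t .$$

Since (3) also starts from $\mathbb 1$, we have proved

**Proposition 1.** *A dynamical map satisfying* (A)–(C) *is a reduced semi-Markov evolution, exactly and for all $t\ge0$. The ancilla is a $d$-level quantum memory and a finite classical register. The number of jumps is bounded, and all register states except two are absorbing or have exponential waiting times.*

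**Remark 2.** Call $L$ *nondegenerate* if it is a GKSL generator with positive definite Kossakowski matrix. Equivalently, $L$ annihilates the trace and $L+\gamma\mathbb 1$ is strictly CP for large $\gamma$. Condition (A) holds whenever $\dot\Lambda_t=a(t)(L+o(1))$ as $t\to0$, with $L$ nondegenerate and $a>0$ continuous and integrable. This covers a Markovian onset ($a=1$), continuous kernels with $K_0=L$ ($a=t$), and fractional kernels ($a\propto t^{\alpha-1}$).

**Remark 3.** For an exact realization on a finite interval $[0,T]$ one needs only (A) and strict complete positivity on $(0,T]$. Apply Proposition 1 to $\Lambda_{\vartheta(t)}$, where $\vartheta$ is smooth and nondecreasing, equals $t$ on $[0,T]$, and becomes constant shortly afterwards.

*Admissible kernels.* — We now remove the conditions (A)–(C) from the statement. Consider kernels

$$K_t=\delta(t)L+k_t,$$

where $L$ and $k_t$ preserve Hermiticity and annihilate the trace, and $k$ is locally integrable. Equation (1) then reads $\dot\Lambda=L\Lambda+k*\Lambda$. The kernels with finite norm $\|L\|+\int_0^\infty\|k_t\|dt$ form a Banach space $\mathcal X$. By Gronwall's inequality, the admissible kernels form a closed subset of $\mathcal X$.

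We call the interior points of this subset *robustly admissible*. These are the kernels that survive small errors in the parameters of a model. We call $K\in\mathcal X$ *stable* if the restriction $R_t$ of $\Lambda_t$ to traceless matrices is integrable. By the Paley–Wiener theorem [19], this holds if and only if $s-\widetilde K_s$ is invertible on traceless matrices for all ${\rm Re}\,s\ge0$. In part B of the Supplementary material we prove

**Proposition 2.** *A kernel $K\in\mathcal X$ is robustly admissible if and only if it is stable, $L$ is nondegenerate, and its solution satisfies* (C). *In that case* (A) *and* (B) *hold too. Hence every robustly admissible kernel has the form* (4), *with the ancilla of Proposition 1.*

To reach the remaining kernels we use Poissonian resetting (see Ref. [20] for its role in open systems). For real $\epsilon$ put

$$K^\epsilon_t=e^{-\epsilon t}K_t+\epsilon\,\delta(t)\mathcal D .\tag{9}$$

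The corresponding solution is

$$\Lambda^\epsilon_t=e^{-\epsilon t}\Lambda_t+\epsilon\int_0^te^{-\epsilon u}\Lambda_u\Pi\,du .\tag{10}$$

Indeed, $s-\widetilde K^\epsilon_s=\widetilde\Lambda_{s+\epsilon}^{-1}-\epsilon\Pi$. Since $\Pi\widetilde\Lambda_s=\Pi/s$, its inverse is $\widetilde\Lambda_{s+\epsilon}(\mathbb 1+\epsilon\Pi/s)$.

Let $K$ be admissible and $\epsilon>0$. The integral in (10) is strictly CP for $0<t\le\infty$, because $\Lambda_u[\mathbb I/d]$ is positive for all $u$ and positive definite for small $u$. On traceless matrices $\Lambda^\epsilon_t=e^{-\epsilon t}R_t$, which is integrable. Finally, $L=\dot\Lambda_0$ is a GKSL generator, so $L+\epsilon\mathcal D$ is nondegenerate. Thus $K^\epsilon$ is robustly admissible whenever it belongs to $\mathcal X$.

Conversely, $\Lambda_t^\epsilon\to\Lambda_t$ as $\epsilon\to0$, so $K$ is admissible if all the $K^\epsilon$ are. For $K\in\mathcal X$ one also has $K^\epsilon\to K$ in norm. This gives

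**Corollary 1.** *Suppose that $\int_0^\infty e^{-\epsilon t}\|k_t\|dt<\infty$ for all $\epsilon>0$. Then $K$ is admissible if and only if, for every $\epsilon>0$, the kernel* (9) *generates a reduced semi-Markov evolution. In $\mathcal X$, the kernels of the form* (4) *contain an open dense subset of the admissible set.*

**Remark 4.** One cannot set $\epsilon=0$ in general. Suppose that $e^{-iHt}\cdot e^{iHt}$ has the form (3). Then every Kraus operator of the no-jump term is proportional to $e^{-iHt}$. One of them is a positive multiple of $\langle a|\sqrt{\mathbf g_t}|a\rangle$, where $|a\rangle$ is an eigenvector of $\sigma_A$ with nonzero eigenvalue. This operator is positive and nonzero for small $t$, which forces $H\propto\mathbb I$.

**Example 1** (Oscillating power-law memory). The kernel $\delta(t)\mathcal D$ is robustly admissible by Proposition 2. Therefore, for any nonzero GKSL generator $\mathcal L$ and all sufficiently small $\lambda\ne0$,

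$$K_t=\delta(t)\mathcal D+\lambda\,\frac{\cos\omega t}{(1+t)^2}\,\mathcal L$$

has the form (4). Its Laplace transform is not rational, so it has no finite-dimensional Markovian embedding.

*Size of the ancilla.* — Neither part of the ancilla can be dispensed with. Let $F(t)$ be the entanglement fidelity of $\Lambda_t$ for a maximally entangled input, and let $p(t)=\langle0|\Lambda_t[\mathbb I/d]|0\rangle$. With an $e$-level quantum memory and any classical register, every reduced semi-Markov evolution obeys

$$\sqrt{F(t_2)}\le\sqrt{e/d}+\sqrt{1-p(t_1)}\qquad(t_1\le t_2).\tag{11}$$

This is proved in part C of the Supplementary material. It is a dimension-sensitive relative of the quantum memory witness of Bäcker, Beyer and Strunz [21].

Now take $\Pi_0[\rho]=|0\rangle\langle0|\,{\rm Tr}\rho$ and

$$K_t=2\cos(\sqrt2\,t)(\Pi_0-\mathbb 1),\qquad \Lambda_t=\cos^2t\;\mathbb 1+\sin^2t\;\Pi_0 .$$

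The robustly admissible kernel $K^\epsilon$ has $p(\pi/2)\ge e^{-\epsilon\pi/2}$ and $F(\pi)\ge e^{-\epsilon\pi}$. For small $\epsilon$ this violates (11) unless the memory has at least $d$ levels.

For the total dimension, let $Z={\rm diag}(1,-1,0,\dots,0)$. Let $x$ be smooth and compactly supported in $[1,\infty)$, with $|x|\le1/d$. The map

$$\Lambda_t[\rho]=e^{-t}\rho+\Big[(1-e^{-t})\frac{\mathbb I}{d}+\frac{x(t)}2Z\Big]{\rm Tr}\rho\tag{12}$$

has the kernel $\delta(t)\mathcal D+\frac12(\dot x+\ddot x)Z\,{\rm Tr}$, which is robustly admissible by Proposition 2. In part D we show that a signal $x$ made of $J$ long consecutive tones requires an ancilla of dimension at least proportional to $J$. Altogether one has

**Proposition 3.** (a) *There is a robustly admissible kernel whose evolution is not a pointwise limit of reduced semi-Markov evolutions with a quantum memory of fewer than $d$ levels, whatever their classical registers.*

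(b) *For every $J$ there is a robustly admissible kernel with the following property. Any reduced semi-Markov evolution that reproduces $\Lambda_t[\mathbb I/d]$ to within $1/(10d)$ in trace norm, for all $t$, has $\dim\mathcal H_A\ge J/(10d^3)$.*

In particular, the semi-Markov evolutions without an ancilla are not dense among the admissible ones.

*Conclusions.* — Quantum semi-Markov evolution, supplemented by a finite ancilla, accounts for all admissible integrable memory kernels: exactly in the interior of that set, and through the explicit limit (9) on its boundary. A $d$-level quantum memory is necessary and sufficient. The classical register is finite for each kernel but has no uniform bound. Our results concern the dynamical map and make no statement about multi-time correlations. The optimal register size for a given kernel, and which boundary kernels are realized exactly, remain open.

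## Supplementary material

**A. The clock.** This is Erlang's method of stages, or equivalently Szász's approximation by Poisson averages [22]. Extend all derivatives by zero to $t<0$. A translation increases $\|\cdot\|_W$ by at most a factor $2$. By dominated convergence, translations act continuously on continuous functions of finite $W$-norm.

Let $\phi\in C^1(\mathbb R)$ be a probability density supported in $[0,w]$. Then $\|\phi*\dot M-\dot M\|_W\to0$ as $w\to0$.

Take positive integers $T,\nu$ and put $\kappa=\nu T$. Let $S_k$ be a sum of $k$ independent exponential times of rate $\nu$. Stage $k$ is entered with density $\mathbb E\,\phi(t-b-S_k)$, so

$$\dot{\bar M}_t=\sum_{k=1}^\kappa\int_{(k-1)/\nu}^{k/\nu}\mathbb E\,\phi(t-b-S_k)\,\dot M_{b+u}\,du .$$

Compare this with

$$(\phi*\dot M)_t=\int_0^\infty\phi(t-b-u)\,\dot M_{b+u}\,du .$$

On the $k$-th interval, $\mathbb E|S_k-u|\le(\sqrt k+1)/\nu\le2\sqrt{T/\nu}$. Also $\|\phi(\cdot-a)-\phi(\cdot-a')\|_W\le2|a-a'|\,\|\dot\phi\|_W$. Therefore

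$$\|\dot{\bar M}-\phi*\dot M\|_W\le4\|\dot\phi\|_W\sqrt{\frac T\nu}\int_0^\infty\|\dot M\|+2\|\phi\|_W\int_{b+T}^\infty\|\dot M\| .$$

Choosing first $w$ small, then $T$ large, then $\nu$ large makes $\|\Delta\|_W$ as small as we wish.

**B. Proof of Proposition 2.** Let $K$ be stable. Since $K$ takes values in traceless matrices, $\dot\Lambda=\Lambda*K=R*K$ is integrable. So is $\ddot\Lambda=k+K*\dot\Lambda$. The bound

$$\sup_{[j,j+1]}\|\dot\Lambda\|\le\int_j^{j+1}\big(\|\dot\Lambda\|+\|\ddot\Lambda\|\big)$$

gives (B). The limit of the integrable function $R_t$ must vanish, so $\Lambda_\infty=\sigma\,{\rm Tr}$ for some $\sigma$. Letting $t\to\infty$ in (1) gives $\widetilde K_0[\sigma]=0$. By stability, this equation determines $\sigma$ among matrices of unit trace. If $L$ is nondegenerate, (A) holds with constant $\gamma$, because $\dot\Lambda_t\to L$ as $t\to0$.

*Sufficiency.* For $K'$ near $K$, the identity $R'=R+R*(K'-K)*R'$ on traceless matrices and a Neumann series show that $R'\to R$ in $L^1$ as $K'\to K$. Hence $\dot\Lambda'=R'*K'\to\dot\Lambda$ in $L^1$. It follows that $\Lambda'\to\Lambda$ uniformly, and then that $\dot\Lambda'=K'*\Lambda'\to\dot\Lambda$ uniformly.

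Choose $\gamma$, $c>0$ and $0<t_0\le1/\gamma$ with $\dot\Lambda_t+\gamma\mathbb 1\succeq c\Pi$ on $[0,t_0]$. For $K'$ close enough to $K$, on that interval

$$\Lambda_t'=(1-\gamma t)\mathbb 1+\int_0^t(\dot\Lambda'+\gamma\mathbb 1)\succeq0 .$$

For $t\ge t_0$, complete positivity follows from (C) and uniform convergence.

*Necessity.* Let $K$ be robustly admissible, and fix $T>0$. For small $\epsilon>0$ the kernel

$$e^{\epsilon\min(t,T)}K_t-\epsilon\,\delta(t)\mathcal D$$

is admissible. On $[0,T]$ its solution is $\Lambda^{-\epsilon}_t$, so (10) gives

$$e^{\epsilon t}\Lambda_t\succeq\epsilon\int_0^te^{\epsilon u}\Lambda_u\Pi\,du .$$

Thus $\Lambda_t$ is strictly CP for all finite $t>0$. Moreover $L-\epsilon\mathcal D$ is a GKSL generator, so $L$ is nondegenerate.

Next we prove stability. The solution for an admissible kernel is bounded, so $s-\widetilde K_s$ is invertible for ${\rm Re}\,s>0$. Suppose that $\widetilde K_{i\omega}[v]=i\omega v$ for a traceless $v\neq0$. Put $s_\epsilon=\epsilon+i\omega$, and choose Hermiticity-preserving, trace-annihilating maps $X,Y$ with

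$$X+\frac{Y}{1+s_\epsilon}=\widetilde K_{i\omega}-\widetilde K_{s_\epsilon}-\epsilon\mathcal D .$$

They can be chosen to tend to zero with $\epsilon$. For $\omega\ne0$ this is because ${\rm Im}(1+s_\epsilon)^{-1}$ stays away from zero, and for $\omega=0$ one takes $Y=0$. The kernel $K'_t=K_t+\delta(t)X+e^{-t}Y$ then satisfies $\widetilde K'_{s_\epsilon}[v]=s_\epsilon v$, so it is not admissible. This contradicts robustness.

Finally, let $\sigma'$ be any Hermitian matrix of unit trace close to $\sigma$. The kernel $K_t-\delta(t)\widetilde K_0[\sigma']\,{\rm Tr}$ is close to $K$, hence admissible. It agrees with $K$ on traceless matrices, hence is stable. Its limit state is $\sigma'$, so $\sigma'\ge0$. Therefore $\sigma$ is positive definite, which is (C) at $t=\infty$. ∎

**C. Restarting a trajectory, and proof of (11).** Fix a time $\tau$ and an initial state $\varrho_0$ of $SA$, possibly entangled with a reference system. Sort the trajectories in (2) by their age $a\in[0,\tau]$, the time elapsed at $\tau$ since the last jump or since the start. Let $\mu(da)$ be the positive operator-valued measure obtained by applying the jumps up to $\tau$ to $\varrho_0$. Then

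$$\varrho_\tau=\int N_a[\mu(da)],\qquad \int{\rm Tr}\,\mathbf g_a\mu(da)=1 .$$

Sorting further by the first jump after $\tau$ gives

$$\varrho_{\tau+t}=\int\Big(N_{a+t}+\int_0^t\hat\Lambda_{t-u}Q_{a+u}\,du\Big)[\mu(da)] .\tag{13}$$

The map in parentheses is CP, and its dual sends $\mathbb I$ to $\mathbf g_a$. Its Kraus operators therefore factor through $\sqrt{\mathbf g_a}$, and it equals $\mathcal T_aN_a$ with $\mathcal T_a$ CP and trace non-increasing.

Take a maximally entangled input $\Omega$, with $\tau=t_1$ and $\tau+t=t_2$. Write $\omega(da)=N_a[\mu(da)]$. Then

$$F(t_2)=\int{\rm Tr}\,Y_a\,\omega(da),\qquad Y_a=\mathcal T_a^\dagger\big[|\Omega\rangle\langle\Omega|\otimes\mathbb I_A\big],$$

with $0\le Y_a\le\mathbb I$. The expression $\big(\int{\rm Tr}\,Y_aB\,\omega(da)B^\dagger\big)^{1/2}$ is a seminorm in $B$. Apply the triangle inequality to $\mathbb I=P+P^\perp$, where $P=|0\rangle\langle0|$ acts on $S$.

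The term with $P^\perp$ is at most $\sqrt{1-p(t_1)}$. The operator $P\omega(da)P$ is block diagonal in the register and has $S$ in a fixed pure state. It is therefore a mixture of vectors of Schmidt rank at most $e$ with respect to the reference. Operations on $SA$ do not raise this rank, and a unit vector of Schmidt rank at most $e$ has squared overlap at most $e/d$ with $\Omega$ [23]. So the term with $P$ is at most $\sqrt{e/d}$.

This proves (11). The inequality passes to pointwise limits, which gives Proposition 3(a). ∎

**D. Proof of Proposition 3(b).** We first show that the motion between jumps cannot sustain oscillations, even for non-commuting survival operators.

**Lemma.** *Let $g_0\ge g_1\ge\dots\ge g_l\ge0$ be $n\times n$ matrices, with $l\ge1$. For every vector $v$,*

$$\sum_{j=1}^l\big\|(\sqrt{g_{j-1}}-\sqrt{g_j})v\big\|\le\frac{4n}\pi\sqrt l\,(2+\ln l)\,\|\sqrt{g_0}\,v\| .$$

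*Proof.* Normalize $\|\sqrt{g_0}v\|=1$. For $\lambda>0$ put

$$P_j=g_j(g_j+\lambda)^{-1},\qquad D_j=P_{j-1}-P_j,\qquad \varphi_j(\lambda)=\lambda\langle v,P_jv\rangle,$$

and set $\varphi_j(0)=0$. Operator monotonicity gives $0\le D_j\le\mathbb I$, so

$$\lambda\|D_jv\|^2\le\varphi_{j-1}(\lambda)-\varphi_j(\lambda).$$

The numbers $\varphi_j(\lambda)$ lie in $[0,1]$, increase with $\lambda$ and decrease with $j$. By the integral formula for the square root, the $j$-th term of the sum is at most $\pi^{-1}\int_0^\infty\lambda^{-1/2}\|D_jv\|\,d\lambda$.

Call $\lambda$ *near* if $m/l\le\lambda\le ml$ for some nonzero eigenvalue $m$ of $g_{j-1}$ or $g_j$. For the other $\lambda$ use $\|D_jv\|\le\sum_m\sqrt m/(m+\lambda)$. Each of the at most $2n$ eigenvalues contributes at most $4/\sqrt l$ to the integral. Summed over $j$, these $\lambda$ contribute at most $8n\sqrt l/\pi$.

For near $\lambda$, let $m^i_j$ be the $i$-th largest eigenvalue of $g_j$, which decreases with $j$. Put $\Psi_j^i(u)=\varphi_j(u\,m^i_j)$. If $\lambda=u\,m^i_{j-1}$ or $\lambda=u\,m^i_j$, monotonicity gives

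$$\varphi_{j-1}(\lambda)-\varphi_j(\lambda)\le\Psi^i_{j-1}(u)-\Psi^i_j(u).$$

The right-hand sides sum over $j$ to at most $1$. By the Cauchy–Schwarz inequality, the near $\lambda$ contribute at most

$$\frac2\pi\sum_{i=1}^n\int_{1/l}^l\sum_{j=1}^l\sqrt{\Psi^i_{j-1}-\Psi^i_j}\;\frac{du}u\le\frac{4n}\pi\sqrt l\,\ln l .\qquad∎$$

Now consider any reduced semi-Markov evolution $\Lambda_t'$, and put $n=d\dim\mathcal H_A$ and $x'(t)={\rm Tr}\,Z\Lambda'_t[\mathbb I/d]$. For arbitrary times $\tau_1,\dots,\tau_J\ge0$ and $\theta>0$ define

$$s_j=\theta+ij,\qquad a_j=\theta\,\Big|\int_0^\infty e^{-s_jt}\,x'(\tau_j+t)\,dt\Big| .$$

We claim that

$$\sum_{j=1}^Ja_j^2\le n+o(1)\qquad(\theta\to0),\tag{14}$$

where the error depends only on $n$, $J$ and $\theta$.

By (13) with $\tau=\tau_j$,

$$x'(\tau_j+t)=z(t)+\int_0^t{\rm Tr}\,y(t-u)\zeta(u)\,du,$$

where

$$z(t)=\int{\rm Tr}\,(Z\otimes\mathbb I)N_{a+t}[\mu(da)],\qquad y(t)=\hat\Lambda_t^\dagger[Z\otimes\mathbb I],\qquad \zeta(u)=\int Q_{a+u}[\mu(da)] .$$

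Here $|z|\le1$, $\zeta\ge0$ and $\int_0^\infty{\rm Tr}\,\zeta\le1$. The function $y$ does not depend on $j$, and its Hilbert–Schmidt norm obeys $\|y(t)\|_2\le\sqrt n$. Consequently

$$a_j\le\theta\,|\tilde z(s_j)|+\theta\,\|\tilde y(s_j)\|_2 .$$

Let $h=\pi/j$. Decompose $\mu$ into rank-one parts and apply the Lemma to the matrices $\mathbf g_{a+t+kh}$, $k=0,\dots,l$. The mean of $|z(t)-z(t+h)|$ over any interval of length $lh$ is then at most

$$c_l=\frac{8n(2+\ln l)}{\pi\sqrt l}.$$

Since $e^{s_jh}=-e^{\theta h}$,

$$(1+e^{\theta h})\,\tilde z(s_j)=\int_0^\infty e^{-s_jt}\big[z(t)-z(t+h)\big]dt+e^{\theta h}\int_0^he^{-s_jt}z(t)\,dt .$$

Hence $2\theta|\tilde z(s_j)|\le c_l(1+\theta lh)+\theta he^{\theta h}$. With $l=\lceil1/\theta\rceil$ this tends to zero as $\theta\to0$.

For the other term, $\tilde y(s_j)=\int_0^{2\pi}e^{-ijt}Y(t)\,dt$ with

$$Y(t)=\sum_{k\ge0}e^{-\theta(t+2\pi k)}y(t+2\pi k),\qquad \|Y(t)\|_2\le\frac{\sqrt n}{1-e^{-2\pi\theta}} .$$

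Bessel's inequality gives

$$\theta^2\sum_j\|\tilde y(s_j)\|_2^2\le n\Big(\frac{2\pi\theta}{1-e^{-2\pi\theta}}\Big)^2=n+o(1),$$

and (14) follows.

Finally, in (12) choose $x(t)=d^{-1}\cos\big(j(t-\tau_j)\big)$ on $J$ disjoint intervals $[\tau_j,\tau_j+3/\theta]$. Note that ${\rm Tr}\,Z\Lambda_t[\mathbb I/d]=x(t)$. If $|x'-x|\le1/(10d)$ for all $t$, then

$$d\,a_j\ge\tfrac12(1-e^{-3})-e^{-3}-\tfrac1{10}-O(\theta)>0.32$$

for small $\theta$. Since $0.32^2>1/10$, for sufficiently small $\theta$, depending only on $J$ and $d$, inequality (14) excludes all of the finitely many $n<J/(10d^2)$. ∎
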